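# Non-invertible cellular automata and the existence of topological defects

Claude

*Autonomous unpublished manuscript*

*MR-classification: 46L60, 46L07, 81P47, 82B10.*

## Introduction

*Motivation and background.* A quantum cellular automaton is an automorphism of the observables of a spin system that enlarges supports by a bounded amount. On a chain, every such automorphism is built from local unitary gates and shifts [15] [6]; see also [3]. Many symmetries of interest, such as Kramers–Wannier duality, are not invertible. They act on observables by completely positive maps [2] [13]. They are usually constructed from a topological defect, a local modification of the chain which is moved along by a sequential circuit of unitary gates. Their structure has been studied in [18], [8] and [9].

Seifnashri and Shao [16] proposed an intrinsic definition. A *non-invertible quantum cellular automaton* is a channel $\varphi$ that preserves locality, has a locality-preserving dual $\varphi^*$, and is pure. They conjecture that every such channel is realised by a dualizable topological defect, or equivalently by a dualizable sequential circuit. They announce a proof under the additional hypothesis of finite quantum dimension.

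*Results.* We show that the conjecture is false. The simplest counterexample has three states $0,\uparrow,\downarrow$ per site. For words $w,w'$ on an interval, put

$$\varphi(|w\rangle\langle w'|)=\begin{cases}|w\rangle\langle w'| & \text{if } w \text{ and } w' \text{ agree after all zeros are deleted,}\\ 0&\text{otherwise.}\end{cases}$$

This channel is translation invariant, self-dual and of range zero. It is a conditional expectation, and yet it is pure. No sequential circuit with a finite dimensional defect realises it.

More generally, every channel on a matrix algebra that is not an automorphism gives a counterexample (Theorem 4.1). One of these, with four states per site, is not even a limit of mixtures of channels coming from defects. This remains so when the defects are allowed to carry arbitrary tracial von Neumann algebras (Theorem 4.2). In fact every translation invariant channel that has range zero together with its dual is a corner of a pure one (Theorem 4.3).

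We also determine which automata do come from finite dimensional sequential circuits, for any range and without translation invariance (Theorem 2.5). They are those whose entropy on intervals is bounded. Equivalently, $\varphi^*\varphi$ dominates a positive multiple of the identity, or a certain half-chain algebra is of type I. The reason is that the locality of $\varphi$ and of $\varphi^*$ together force a Schmidt spectrum to be flat, and hence finite. Bounded entropy cannot be weakened to logarithmic entropy (Proposition 4.4).

*Final remarks.* The condition on $\varphi^*\varphi$ is a form of finite quantum dimension. The implication (4) ⇒ (1) of Theorem 2.5 should therefore be regarded as a version of the result announced in [16]. That bounded entropy gives a type I half-chain algebra is due to Matsui [10]. We use instead an argument with the flip that goes back to Sakai [14]. Our gates are obtained by comparing purifications, as in [4].

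The counterexamples use the separation of positions from spins in the strongly coupled Hubbard model [12]; compare [5]. The conserved spin pattern in the example above is that of the $t$–$J_z$ model [11]. The obstruction in Theorem 4.2 is the non-factorizable channel found by Haagerup and Musat [7]. We do not decide whether there are counterexamples with two states per site.

*Contents.*

1. Automata and defects
2. Duality and finiteness
3. Dilution and purity
4. The counterexamples

Appendix: Matrix algebras and averages

References

## 1. Automata and defects

We recall the definition from [16], translate it into properties of a state on two copies of the chain, and say what it means for a defect to realise a channel.

### 1.1. Local channels

Fix $\mathfrak h=\mathbb C^D$ and let $\mathcal A=\bigotimes_{\mathbb Z}\operatorname{End}(\mathfrak h)$ be the quasi-local C\*-algebra. Let $\tau$ be its tracial state, $\|a\|_2^2=\tau(a^*a)$, and $\overline{\mathcal A}$ its weak closure in the representation defined by $\tau$. For $I\subset\mathbb Z$ we have the subalgebra $\mathcal A_I$ and the trace-preserving conditional expectation $E_I$ onto it.

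A *channel* is a unital, trace-preserving, completely positive map. We write $\psi\le\varphi$ if $\varphi-\psi$ is completely positive. Given $\ell\geq 0$ and an interval $I$, let $I^+$ be $I$ extended by $\ell$ sites at each end.

**Definition 1.1** [16]. *A channel $\varphi$ on $\mathcal A$ is local of range $\ell$ if there is a channel $\varphi^*$ with $\tau(\varphi(a)b)=\tau(a\varphi^*(b))$, and both $\varphi$ and $\varphi^*$ map $\mathcal A_I$ into $\mathcal A_{I^+}$ for all finite intervals $I$. It is pure if every completely positive $\psi:\mathcal A\to\overline{\mathcal A}$ with $\psi\le\varphi$ is a multiple of $\varphi$. A non-invertible quantum cellular automaton, or automaton for short, is a pure local channel.*

One could test purity only against maps $\psi$ with values in $\mathcal A$. That is a weaker requirement, so our counterexamples apply to either reading. Theorem 2.5 uses the reading above.

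For a finite interval $I$ put $\varphi_I=E_I\varphi|_{\mathcal A_I}$. This is a channel on a matrix algebra, and it has a rank and an entropy (A.1).

### 1.2. The doubled state

Identify $\mathcal A$ with $\mathcal A\otimes1$ and put $\mathcal B=1\otimes\mathcal A$. Let $\tilde b=1\otimes b^{\mathsf T}$, where the transpose is taken in the product basis. The *doubled state* of $\varphi$ is the state on $\mathcal A\otimes\mathcal A$ given by

$$\omega(a\tilde b)=\tau(\varphi(a)b).$$

**Lemma 1.2.** *The channel $\varphi$ is pure if and only if $\omega$ is a pure state.*

*Proof.* Apply A.1 to the maps $E_J\psi|_{\mathcal A_I}$. It shows that a bounded map $\psi:\mathcal A\to\overline{\mathcal A}$ is completely positive exactly when $\omega_\psi(a\tilde b)=\tau(\psi(a)b)$ is a positive functional on local elements. The functional determines $\psi$.

It remains to see that every $\omega'$ with $0\le\omega'\le\omega$ is of this form. For $a\ge0$ the functional $b\mapsto\omega'(a\tilde b)$ lies between $0$ and $\|a\|\tau$. It therefore equals $\tau(\psi(a)\,\cdot\,)$ for a unique $\psi(a)\in\overline{\mathcal A}$, and $0\le\psi(a)\le\|a\|$. ◇

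Let $\mathcal H$ be the GNS space of $\omega$, with cyclic vector $\xi$. We also write $\omega$ for the vector state of $\xi$. For $\varphi$ local of range $\ell$, cut the two copies of the chain at places $\ell$ apart, and put

$$L_n=(\mathcal A_{\le n}\,\mathcal B_{\le n+\ell})'',\qquad R_n=(\mathcal A_{>n}\,\mathcal B_{>n+\ell})''.$$

These algebras commute. If $\varphi$ is pure they generate $B(\mathcal H)$, and so they are factors.

**Lemma 1.3.** *For $x\in L_n$, $y\in R_n$, $a\in\mathcal A_{\le n}$ and $b\in\mathcal A_{>n+\ell}$,*

$$\omega(x\tilde b)=\omega(x)\tau(b),\qquad \omega(ay)=\tau(a)\omega(y).$$

*Proof.* For local $x$, the first equation holds because $\varphi(\mathcal A_{\le n})\subset\mathcal A_{\le n+\ell}$ and $\tau$ is a product state. For local $y$, the second holds because $\varphi^*(\mathcal A_{>n+\ell})\subset\mathcal A_{>n}$. Both extend by weak continuity. ◇

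### 1.3. Defects

A *defect* with offset $k\in\mathbb Z$ is a sequence of von Neumann algebras $M_n$ with faithful normal tracial states, together with trace-preserving isomorphisms

$$\alpha_n:\mathcal A_n\otimes M_n\longrightarrow M_{n-1}\otimes\mathcal A_{n+k}.$$

It is *finite* if all $M_n$ are full matrix algebras. They then have a common size $\chi$, and each $\alpha_n$ is conjugation by a unitary gate. Applying $\alpha_n,\alpha_{n-1},\dots,\alpha_m$ in turn gives

$$\alpha_{[m,n]}:\mathcal A_{[m,n]}\otimes M_n\longrightarrow M_{m-1}\otimes\mathcal A_{[m+k,n+k]}.$$

For $a\in\mathcal A_{[m,n]}$, the element $\alpha_{[m,n]}(a\otimes1)$ does not change when $n$ is increased.

**Definition 1.4.** *The defect realises $\varphi$ if there are states $\sigma_m$ on $M_{m-1}$ such that, for all local $a,b$ and large $n$,*

$$\tau(\varphi(a)b)=\lim_{m\to-\infty}(\sigma_m\otimes\tau)\big(\alpha_{[m,n]}(a\otimes1)\,(1\otimes b)\big).\tag{1.1}$$

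*It realises $\varphi$ tracially if the $\sigma_m$ are the traces.*

A sequential circuit with gates of bounded width and a finite dimensional defect space gives a finite defect: one absorbs into $M_n$ the sites shared by consecutive gates. The way in which the defect is created or annihilated at the far end affects only $\sigma_m$. The direction of the sweep will not matter (Corollary 2.6).

We have imposed neither dualizability nor irreducibility on the defect. The conjecture of [16] thus implies that *every automaton is realised by a finite defect*.

## 2. Duality and finiteness

In this section $\varphi$ is an automaton of range $\ell$. We derive two consequences of the existence of a finite defect, and then recover a defect from a much weaker hypothesis.

### 2.1. Consequences of a finite defect

**Lemma 2.1.** *If a finite defect of size $\chi$ and offset $k$ realises $\varphi$, then $\operatorname{rank}\varphi_I\le\chi^2D^{4|k|}$ for all intervals $I$.*

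*Proof.* Let $J=[m_0,n]$ be $I$ extended by $|k|$ sites at each end, so that $I$ lies in both $J$ and $J+k$. Take $a,b\in\mathcal A_I$ and $m<m_0$. The $m$-th term of (1.1) equals

$$(\sigma'\otimes\tau)\big(\alpha_J(a\otimes1)(1\otimes b)\big),\qquad\text{where}\quad \sigma'(y)=(\sigma_m\otimes\tau)\,\alpha_{[m,m_0-1]}(1\otimes y).\tag{2.1}$$

Here $\sigma'$ is a state on $M_{m_0-1}$.

The map $\mathcal A_I\to\mathcal A_I$ defined by (2.1) is a composite of three maps. The first tensors with an identity matrix of size $\chi D^{2|k|}$, the second is an isomorphism, and the third applies a state to a matrix factor of that same size. Its rank is therefore at most $\chi^2D^{4|k|}$. The bound passes to the limit. ◇

**Lemma 2.2.** *If $\operatorname{rank}\varphi_I\le r$ for all $I$, then $\varphi^*\varphi\ge r^{-1}\mathrm{id}$.*

*Proof.* Write $\varphi_I(a)=\sum_{i=1}^rK_iaK_i^*$ and $G_i=K_i^*K_i$, so that $\sum G_i=1$. The map $\varphi_I^*\varphi_I$ has Kraus operators $K_j^*K_i$. It therefore dominates

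$$a\longmapsto\sum_iG_iaG_i=\frac1r\,a+\frac1{2r}\sum_{i,j}(G_i-G_j)\,a\,(G_i-G_j).$$

For local $a$ and large $I$ we have $\varphi_I^*\varphi_I(a)=\varphi^*\varphi(a)$. ◇

### 2.2. Flatness

Let $a$ run through a $\tau$-orthonormal basis of $\mathcal A_I$, and put

$$\gamma(I)=D^{-2|I|}\sum_a\|\varphi(a)\|_2^2 .$$

This is the normalised trace of the linear map $E_I\varphi^*\varphi$ on $\mathcal A_I$. Let $\rho_I$ be the density matrix of $\omega$ on $\mathcal A_I\mathcal B_{I^+}$. Since $\varphi(\mathcal A_I)\subset\mathcal A_{I^+}$, A.2 gives

$$\operatorname{Tr}\rho_I^2=D^{-2\ell}\gamma(I).\tag{2.2}$$

**Lemma 2.3.** *If $\inf_I\gamma(I)>0$, then $L_0$ is of type I.*

*Proof.* For $I=[-n,0]$, the matrix algebras $\mathcal A_I\mathcal B_{I^+}$ increase with $n$ and generate $L_0$. Let $F_n\in L_0\bar\otimes L_0$ be the unitary that flips the two copies of the $n$-th algebra. By A.2 and (2.2), the numbers $(\omega\otimes\omega)(F_n)$ are bounded away from zero.

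A weak limit point $F$ of the $F_n$ is therefore non-zero. It satisfies $F(x\otimes x')=(x'\otimes x)F$ for local $x,x'\in L_0$, and hence for all $x,x'\in L_0$. Then $F^*F$ and $FF^*$ are central in the factor $L_0\bar\otimes L_0$. After rescaling, $F$ is unitary.

For $x\in L_0$ and $y\in R_0$ we have $F(xy\otimes1)F^*=y\otimes x$. Hence $B(\mathcal H)\cong R_0\bar\otimes L_0$. A tensor product of factors is of type I only if both factors are [17, V.2]. ◇

The next lemma is where the dual channel is needed.

**Lemma 2.4.** *If $L_0$ is of type I, then so are all $L_n$ and $R_n$. On each of them the density matrix of $\omega$ is a multiple of a projection of finite rank.*

*Proof.* Adding or removing finitely many sites changes an algebra by a matrix tensor factor. So every region that differs in finitely many sites from that of $L_0$ generates a type I factor. As the representation is irreducible, the complementary region generates its commutant. Thus $\xi$ has a Schmidt decomposition for each such pair of regions.

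Let $e_n\in L_n$ and $f_n\in R_n$ be the spectral projections of the density matrices for their largest eigenvalue. For $m\le n$ consider the complementary algebras

$$L_m\otimes\mathcal B_{(m+\ell,\,n+\ell]}\qquad\text{and}\qquad\mathcal A_{(m,n]}\otimes R_n.\tag{2.3}$$

By Lemma 1.3, their density matrices are those of $L_m$ and $R_n$, tensored with multiples of the identity. Their top spectral projections are thus $e_m$ and $f_n$. By A.3,

$$e_m\xi=f_n\xi\qquad\text{for all }n\ge m.$$

A weak limit point of the $f_n$ as $n\to\infty$ commutes with all local operators, and so is a scalar. Hence $e_m\xi$ is a multiple of $\xi$. It is non-zero, so $e_m\xi=\xi$. The density matrix on $L_m$ therefore has only one non-zero eigenvalue. Having trace one, it has finite rank. The density matrix on $R_m$ has the same non-zero eigenvalues. ◇

### 2.3. Construction of the defect

**Theorem 2.5.** *For an automaton $\varphi$ the following are equivalent.*

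1. *$\varphi$ is realised by a finite defect.*
2. *The ranks of the $\varphi_I$ are bounded.*
3. *The entropies of the $\varphi_I$ are bounded.*
4. *$\varphi^*\varphi\ge c\cdot\mathrm{id}$ for some $c>0$.*
5. *$\inf_I\gamma(I)>0$.*
6. *$L_0$ is of type I.*

*In that case a finite defect realises $\varphi$ tracially, and the sequence in (1.1) is eventually constant.*

*Proof.* Lemma 2.1 gives (1) ⇒ (2), and (2) ⇒ (3) is clear. Lemma 2.2 gives (2) ⇒ (4).

The trace of a completely positive map is non-negative (A.2), so (4) implies $\gamma(I)\ge c$. The entropy $S(\rho_I)$ exceeds that of $\varphi_I$ by at most $2\ell\log D$, and $\operatorname{Tr}\rho_I^2\ge e^{-S(\rho_I)}$. So (3) also implies (5), by (2.2). Lemma 2.3 gives (5) ⇒ (6).

Assume (6), and keep the notation of Lemma 2.4. Put $M_n=f_nR_nf_n$. This is a matrix algebra on which $\omega$ is the normalised trace. By A.3 there is an anti-isomorphism $y\mapsto y^\flat$ from $M_n$ to $e_nL_ne_n$ with $y\xi=y^\flat\xi$.

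Now apply A.3 to the pair (2.3) with $m=n-1$. We obtain an anti-isomorphism

$$\mathcal A_n\otimes M_n\longrightarrow e_{n-1}L_{n-1}e_{n-1}\otimes\mathcal B_{n+\ell}$$

that preserves the action on $\xi$. Compose it with the inverse of the anti-isomorphism $y\otimes b\mapsto y^\flat\,\tilde b$. The result is an isomorphism

$$\alpha_n:\mathcal A_n\otimes M_n\longrightarrow M_{n-1}\otimes\mathcal A_{n+\ell},$$

and we have a finite defect with offset $\ell$. By construction,

$$\alpha_n(x)=\sum_i y_i\otimes b_i\quad\text{implies}\quad x\xi=\sum_i\tilde b_i\,y_i\,\xi .$$

Let $a=a_m\cdots a_n$ with $a_j\in\mathcal A_j$. Start from $a\xi=af_n\xi$ and use this rule at the sites $n,n-1,\dots,m$. At each step the new factor $\tilde b_i$ commutes with the remaining $a_j$ and can be moved to the left. By linearity we find, for all $a\in\mathcal A_{[m,n]}$, that

$$\alpha_{[m,n]}(a\otimes1)=\sum_iy_i\otimes b_i\quad\text{implies}\quad a\xi=\sum_i\tilde b_i\,y_i\,\xi=\sum_i\tilde b_i\,y_i^\flat\,\xi .$$

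Here $y_i^\flat\in L_{m-1}$. For local $b\in\mathcal A_{\ge m+\ell}$, Lemma 1.3 then gives

$$\tau(\varphi(a)b)=\langle\xi,\tilde b\,a\,\xi\rangle=\sum_i\omega(y_i)\,\tau(b_ib).$$

The right hand side is the $m$-th term of (1.1) with $\sigma_m$ the trace. Any two local elements $a,b$ satisfy the support conditions once $-m$ and $n$ are large. ◇

Condition (2) is unchanged by duality and by reflection of the chain. This proves the following.

**Corollary 2.6.** *If an automaton is realised by a finite defect, then so are its dual and its mirror image.* ◇

## 3. Dilution and purity

Given a channel of range zero, we add an empty state to each site and let the channel act on the occupied sites as if they were adjacent. Under a mild condition the result is pure, even when the original channel is far from pure.

### 3.1. Dilution

Let $V=\mathbb C^d$. An *on-site channel* $\Phi$ over $V$ is a translation invariant local channel of range zero on the chain with site space $V$. Equivalently, it is a sequence of channels $\Phi_n$ on $\operatorname{End}(V^{\otimes n})$, $n\ge0$, such that

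$$\Phi_{n+1}(x\otimes1)=\Phi_n(x)\otimes1,\qquad\Phi_{n+1}(1\otimes x)=1\otimes\Phi_n(x),\tag{3.1}$$

and such that the $\Phi_n^*$ satisfy the same equations. Its doubled state $\nu$ is a translation invariant state on the chain with site space $W=V\otimes V$. Let $\nu_n$ be its density matrix on $W^{\otimes n}$.

Put $\mathfrak h=\mathbb C|0\rangle\oplus V$. Recording the set $S$ of occupied sites, and then their contents from left to right, gives

$$\mathfrak h^{\otimes n}=\bigoplus_{N=0}^nC_{n,N}\otimes V^{\otimes N}.$$

Here $C_{n,N}$ has an orthonormal basis $|S\rangle$ indexed by the $N$-element subsets of $\{1,\dots,n\}$. Let $\pi_N$ be the projection onto the $N$-th summand. The *dilution* of $\Phi$ is defined by

$$\hat\Phi_n(x)=\sum_N(\mathrm{id}\otimes\Phi_N)(\pi_Nx\pi_N).$$

To describe its doubled state, let $U=\mathbb C|00\rangle\oplus W\subset\mathfrak h\otimes\mathfrak h$. In the same way, $U^{\otimes n}=\bigoplus_NC_{n,N}\otimes W^{\otimes N}$. Let $u_N\in C_{n,N}$ be the normalised sum of the basis vectors, and put $p=d/(d+1)$ and $q=1-p$.

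**Lemma 3.1.** *The dilution $\hat\Phi$ is an on-site channel over $\mathfrak h$, and dilution commutes with duals and composition. On $n$ sites the doubled state of $\hat\Phi$ is supported in $U^{\otimes n}$, with density matrix*

$$\bigoplus_{N=0}^n\binom nNp^Nq^{n-N}\,|u_N\rangle\langle u_N|\otimes\nu_N.\tag{3.2}$$

*In particular, $\operatorname{rank}\hat\Phi_n=\sum_{N=0}^n\operatorname{rank}\Phi_N$.*

*Proof.* Each $\hat\Phi_n$ is a channel, and the assertions about duals and composition can be read off from the definition. Let $x=|S\rangle\langle S'|\otimes y$. Then

$$x\otimes1=|S\rangle\langle S'|\otimes y+|S\cup\{n+1\}\rangle\langle S'\cup\{n+1\}|\otimes(y\otimes1).$$

If $|S|\ne|S'|$, both sides of the first equation in (3.1) for $\hat\Phi$ vanish. Otherwise it follows from the same equation for $\Phi$. The second equation and the equations for the dual are proved in the same way.

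Next let $x'=|Q\rangle\langle Q'|\otimes y'$. Then $\tau(\hat\Phi_n(x)\,x'^{\mathsf T})$ vanishes unless $Q=S$, $Q'=S'$, and these sets have a common size $N$. In that case it equals $d^N(d+1)^{-n}\nu(y\otimes y')$. Since $d^N(d+1)^{-n}=p^Nq^{n-N}$, this is (3.2). ◇

### 3.2. Purity

Choose an orthonormal basis of $W$ and call its elements *letters*. For words $\alpha,\beta$, possibly empty, put

$$c_j(\alpha,\beta)=\nu\Big(\sum_{|z|=j}|\alpha z\beta\rangle\langle\beta z\alpha|\Big),$$

where the sum is over all words $z$ of length $j$. We set $\nu(|\alpha\rangle\langle\beta|)=0$ when $|\alpha|\neq|\beta|$. Mean values of sequences are defined in A.4.

**Definition 3.2.** *The on-site channel $\Phi$ is dispersive if the letters can be chosen so that, for all $\alpha$ and $\beta$, the sequence $c_j(\alpha,\beta)$ has mean value $|\nu(|\alpha\rangle\langle\beta|)|^2$.*

**Theorem 3.3.** *If $\Phi$ is dispersive, then $\hat\Phi$ is an automaton.*

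*Proof.* By Lemmata 1.2 and 3.1 we must show that the doubled state $\omega$ of $\hat\Phi$ is pure. For an interval $\Lambda$ centred at $0$, let $P_\Lambda$ be the projection of $(\mathfrak h\otimes\mathfrak h)^{\otimes\Lambda}$ onto $\bigoplus_N\mathbb Cu_N\otimes W^{\otimes N}$. It is a local operator, and $P_\Lambda\xi=\xi$ by (3.2). Hence

$$\|P_\Lambda a\xi-\omega(a)\xi\|^2=\omega(a^*P_\Lambda a)-|\omega(a)|^2.\tag{3.3}$$

We show that this tends to zero as $\Lambda$ grows, for a spanning set of local operators $a$. Then $P_\Lambda$ converges strongly to the projection onto $\mathbb C\xi$. Every element of the commutant preserves this line and, as $\xi$ is cyclic, is a scalar. This will prove purity.

Extend $|00\rangle$ and the letters to an orthonormal basis of $\mathfrak h\otimes\mathfrak h$. Let $a$ be a matrix unit for the product basis on a centred interval $K$ of length $w$. If $a$ involves a basis vector orthogonal to $U$, then $a\xi=0$ or $P_\Lambda a=0$, and (3.3) vanishes. We may therefore assume

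$$a=|S\rangle\langle S'|\otimes|\alpha\rangle\langle\beta|,\qquad |S|=|\alpha|=s,\quad|S'|=|\beta|=t.$$

By (3.2),

$$|\omega(a)|^2=p^{s+t}q^{2w-s-t}\,|\nu(|\alpha\rangle\langle\beta|)|^2.\tag{3.4}$$

Let $\Lambda$ have $n$ sites on each side of $K$. Consider a configuration with $m$ occupied sites outside $K$, of which $k$ lie to the left. On the contents of the occupied sites, $a$ acts by

$$a_k=1^{\otimes k}\otimes|\alpha\rangle\langle\beta|\otimes1^{\otimes(m-k)}:W^{\otimes(m+t)}\longrightarrow W^{\otimes(m+s)}.$$

Put $\mu_m(k)=\binom nk\binom n{m-k}\big/\binom{2n}m$. Counting configurations, we get for $v\in W^{\otimes(m+t)}$

$$P_\Lambda a\,(u_{m+t}\otimes v)=\frac{\binom{2n}m}{\sqrt{\binom{2n+w}{m+s}\binom{2n+w}{m+t}}}\;u_{m+s}\otimes\sum_k\mu_m(k)\,a_kv .$$

Together with (3.2) this gives

$$\omega(a^*P_\Lambda a)=p^tq^{w-t}\sum_{m=0}^{2n}\binom{2n}mp^mq^{2n-m}\;\frac{\binom{2n}m}{\binom{2n+w}{m+s}}\;\sum_{k,l}\mu_m(k)\mu_m(l)\,\nu(a_l^*a_k).\tag{3.5}$$

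The quotient of binomial coefficients and the inner sum both lie in $[0,1]$. By the law of large numbers, it suffices to find their limits as $n\to\infty$ with $m/2n\to p$. The quotient tends to $p^sq^{w-s}$.

For the inner sum, note that $\nu(a_l^*a_k)$ has modulus at most one and depends only on $l-k$. If $l-k=j+s$ with $j\ge0$, then $a_l^*a_k$ is the operator $\sum_{|z|=j}|\alpha z\beta\rangle\langle\beta z\alpha|$, tensored with identities on both sides. In that case $\nu(a_l^*a_k)=c_j(\alpha,\beta)$. Exchanging $k$ and $l$ gives the complex conjugate. So $\nu(a_l^*a_k)$, as a function of $l-k\in\mathbb Z$, has mean value $|\nu(|\alpha\rangle\langle\beta|)|^2$.

The probability distribution $\mu_m$ is unimodal, with its maximum at $k=\lfloor m/2\rfloor$. By Stirling's formula this maximum is $O(n^{-1/2})$. By A.4, the inner sum tends to $|\nu(|\alpha\rangle\langle\beta|)|^2$. Thus (3.5) tends to (3.4). ◇

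The following criterion covers most of our applications. Recall that $\nu$ is *mixing* if $\nu(xy)\to\nu(x)\nu(y)$ when local operators $x,y$ are translated apart.

**Lemma 3.4.** *Suppose that $\nu$ is mixing and that the letters can be divided into types with the following properties.*

(a) *Each $\nu_n$ is block diagonal with respect to the sequence of types.*

(b) *The types at different sites are independent, and each type has probability at most $\lambda<1$.*

*Then $\Phi$ is dispersive.*

*Proof.* If $|\alpha|=|\beta|$, the operator defining $c_j$ is $|\alpha\rangle\langle\beta|\otimes1^{\otimes j}\otimes|\beta\rangle\langle\alpha|$. Mixing gives the required limit.

Suppose the lengths differ by $\delta>0$. By (a), only those $z$ contribute for which $\alpha z\beta$ and $\beta z\alpha$ have the same sequence of types. For such $z$, the letters $z_i$ and $z_{i+\delta}$ have the same type for all $i\le j-\delta$. By (b) this event has probability at most $\lambda^{j-\delta}$.

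Let $Z$ be the sum of $|\alpha z\beta\rangle\langle\beta z\alpha|$ over the contributing $z$. Then $Z^*Z$ lies under the projection onto this event. Hence $|c_j|^2\le\nu(Z^*Z)\le\lambda^{j-\delta}$, which tends to zero. ◇

## 4. The counterexamples

We now apply Theorem 3.3 to particular on-site channels and compare the results with Theorem 2.5.

### 4.1. Automata without a finite defect

For a channel $T$ on $\operatorname{End}(V)$, let $\varphi_T$ be the dilution of $\Phi_n=T^{\otimes n}$.

**Theorem 4.1.** *If $T$ is not an automorphism, then $\varphi_T$ is a translation invariant automaton of range zero, with $d+1$ states per site. It is not realised by any finite defect, and $\varphi_T^*\varphi_T$ dominates no positive multiple of the identity. In particular, the conjecture of Seifnashri and Shao is false.*

*Proof.* A channel of rank one is an automorphism, so $T$ has rank $r\ge2$. We have $\nu_n=\nu_1^{\otimes n}$, and all eigenvalues of $\nu_1$ are less than one. Take as letters an eigenbasis of $\nu_1$, with each letter its own type. By Lemma 3.4 and Theorem 3.3, $\varphi_T$ is an automaton.

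By Lemma 3.1 its rank on $n$ sites is $1+r+\dots+r^n$. So all the conditions of Theorem 2.5 fail. ◇

The example in the introduction is the case where $d=2$ and $T$ is the projection onto the diagonal matrices.

These automata are symmetries of a non-trivial nearest neighbour Hamiltonian. Let $v$ run through the basis of $V$, and put

$$H=\sum_j\sum_v\big(|v0\rangle\langle0v|+|0v\rangle\langle v0|\big)_{j,j+1}.$$

For $d=2$ this is the spin form of the Hubbard chain with infinite repulsion. Each term of $H$ acts only on the factors $C_{n,N}$. Hence $\varphi_T([H,a])=[H,\varphi_T(a)]$ for all local $a$.

### 4.2. Infinite defects and limits

One might try to rescue the conjecture by allowing infinite dimensional tracial defects, or by asking only for approximation. Neither is enough.

**Theorem 4.2.** *Let $d=3$ and $T(x)=\frac12(\operatorname{Tr}(x)1-x^{\mathsf T})$. There is an $\varepsilon>0$ such that*

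$$\|(\varphi_T)_{\{0\}}-\psi_{\{0\}}\|\ge\varepsilon$$

*for every convex combination $\psi$ of channels that are realised tracially by defects, finite or not. In particular, the automaton $\varphi_T$ is not a pointwise limit of mixtures of automata realised by finite defects.*

*Proof.* The map $T$ is a channel of rank three, with Kraus operators $(e_{ij}-e_{ji})/\sqrt2$ for $i<j$. So Theorem 4.1 applies.

Following [1], call a channel $\theta$ on a matrix algebra *factorizable* if

$$\tau(\theta(a)b)=\tau_N(\iota(a)\iota'(b))$$

for two unital $*$-homomorphisms $\iota,\iota'$ into a von Neumann algebra $N$ with a faithful normal tracial state $\tau_N$. The factorizable channels form a compact convex set. Indeed, they are a continuous affine image of the set of tracial states on the full unital free product of two copies of the matrix algebra.

If a defect realises $\psi$ tracially, then the state $\sigma'$ in (2.1) is the trace for every $m$. Hence $\psi_{\{0\}}$ is factorizable. It therefore suffices to show that $(\varphi_T)_{\{0\}}$ is not. The last assertion then follows from the final sentence of Theorem 2.5.

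Suppose $\iota,\iota'$ factorize $(\varphi_T)_{\{0\}}$. The projection $e$ of $\mathfrak h$ onto $V$ is fixed by $\varphi_T$, so $\|\iota(e)-\iota'(e)\|_2=0$. Cutting down by this common projection gives a factorization of $T$. No such factorization exists by [7], and we recall the argument.

Two unital embeddings of a matrix algebra in a finite von Neumann algebra are unitarily conjugate. So we may write $T(x)=(\mathrm{id}\otimes\tau_0)(u(x\otimes1)u^*)$, where $u$ is a unitary $3\times3$ matrix over a tracial von Neumann algebra $(N_0,\tau_0)$. Comparing matrix entries,

$$\tau_0(u_{ij}u_{kl}^*)=\tfrac12(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).$$

Hence $u_{ij}=-u_{ji}$. The diagonal entries of $uu^*=1$ now give $u_{13}u_{13}^*=u_{23}u_{23}^*=\frac12$. As $N_0$ is finite, $u_{13}$ and $u_{23}$ are invertible. But the $(1,2)$ entry of $uu^*=1$ says that $u_{13}u_{23}^*=0$, a contradiction. ◇

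### 4.3. Corners

If $V\subset\mathfrak h$, then $\operatorname{End}(V^{\otimes n})$ is a corner of $\operatorname{End}(\mathfrak h^{\otimes n})$. Purity places no restriction on the action of an on-site channel on such corners.

**Theorem 4.3.** *For every on-site channel $\Phi$ over $V$ there is an on-site automaton over $V\oplus\mathbb C^2$ whose restriction to $\operatorname{End}(V^{\otimes n})$ is $\Phi_n$ for all $n$.*

*Proof.* Add one state to $V$ and call it a wall. A set $S$ of walls cuts $\{1,\dots,n\}$ into segments, of lengths $n_0,\dots,n_k\ge0$ say. Let $\pi_S$ be the projection onto the vectors with walls exactly at $S$, and put

$$\Phi'_n(x)=\sum_S(\Phi_{n_0}\otimes\dots\otimes\Phi_{n_k})(\pi_Sx\pi_S).$$

Adding a site at one end either adds a wall or lengthens the outermost segment. So (3.1) holds for $\Phi'$, and likewise for its dual.

In the doubled state $\nu'$, the walls occur independently with probability $1/(d+1)$. Given the walls, the state is the product of the $\nu_{n_i}$. Use the product basis as letters, and take two types: the doubled wall, and all other letters. Then (a) and (b) of Lemma 3.4 hold.

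Let $x,y$ be local operators separated by a gap. Conditional on any pattern in the gap that contains a wall, the expectation of $xy$ is $\nu'(x)\nu'(y)$. The probability that the gap contains no wall tends to zero with growing length. So $\nu'$ is mixing.

By Lemma 3.4 and Theorem 3.3, the dilution of $\Phi'$ is an automaton. On configurations with neither walls nor empty sites it acts by $\Phi_n$. ◇

### 4.4. Slow growth

The ranks in the examples so far grow exponentially. The conjecture also fails for automata of much slower growth.

**Proposition 4.4.** *There is an on-site automaton with three states per site whose rank on $n$ sites is $(n+1)(n+2)/2$. Its entropy is $O(\log n)$, and it is not realised by any finite defect.*

*Proof.* Let $V$ have basis $\{1,2\}$. For a word $w$ let $\operatorname{inv}w$ be the number of pairs $i<j$ with $w_i>w_j$. Fix $\zeta$ of modulus one and not a root of unity. Put

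$$\Phi_n(|w\rangle\langle w'|)=\zeta^{\operatorname{inv}w-\operatorname{inv}w'}\,|w\rangle\langle w'|$$

if $w'$ is a rearrangement of $w$, and zero otherwise. This map projects onto $n+1$ diagonal blocks and then conjugates by a diagonal unitary. It is therefore a channel of rank $n+1$. Adding the same letter at one end of two rearranged words does not change the exponent, so (3.1) holds. The dual is obtained by inverting $\zeta$.

Take the product basis of $W$ as letters. The state $\nu$ is supported on words in $|11\rangle$ and $|22\rangle$, which we again call $1$ and $2$. If $\alpha$ or $\beta$ contains another letter, then $c_j(\alpha,\beta)$ and $\nu(|\alpha\rangle\langle\beta|)$ both vanish. Otherwise let the letter $i$ occur $a_i$ times in $\alpha$ and $b_i$ times in $\beta$. Counting inversions gives

$$c_j(\alpha,\beta)=2^{-|\alpha|-|\beta|}\,\zeta^{a_2b_1-a_1b_2}\,\lambda^j,\qquad\lambda=\tfrac12\big(\zeta^{a_2-b_2}+\zeta^{b_1-a_1}\big).$$

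If $\beta$ is a rearrangement of $\alpha$, then $c_j=4^{-|\alpha|}=|\nu(|\alpha\rangle\langle\beta|)|^2$. If not, then $|\lambda|\le1$ and $\lambda\ne1$. In that case $c_j$ has mean value zero, and $\nu(|\alpha\rangle\langle\beta|)=0$.

So $\Phi$ is dispersive. The assertions for $\hat\Phi$ follow from Theorem 3.3, Lemma 3.1 and Lemma 2.1. ◇

## Appendix: Matrix algebras and averages

We collect the elementary facts used above.

**A.1.** A linear map $\psi$ between matrix algebras is completely positive if and only if the functional $a\otimes b\mapsto\tau(\psi(a)b^{\mathsf T})$ is positive. Its *rank* is the rank of the density matrix of this functional. It is also the least number of terms in a Kraus decomposition $\psi(a)=\sum K_iaK_i^*$. The rank is submultiplicative, lower semicontinuous and invariant under duality. The *entropy* of a channel is the von Neumann entropy of the same density matrix. It is at most the logarithm of the rank.

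**A.2.** The linear map $a\mapsto\sum K_iaK_i^*$ on a matrix algebra has trace $\sum|\operatorname{Tr}K_i|^2\ge0$.

Let $\omega$ be a state on $\operatorname{End}(\mathbb C^N)$ with density matrix $\rho$. Let $F$ be the flip of $\mathbb C^N\otimes\mathbb C^N$, and let $x$ run through a basis that is orthonormal for the normalised trace. Then

$$\operatorname{Tr}\rho^2=(\omega\otimes\omega)(F)=\frac1N\sum_x|\omega(x)|^2 .$$

**A.3.** Let $\xi=\sum_i\sqrt{\lambda_i}\,v_i\otimes v_i'$ be a Schmidt decomposition in $\mathcal H_1\otimes\mathcal H_2$. The two reduced density matrices have the same non-zero eigenvalues $\lambda_i$. Their spectral projections $e,f$ for the largest eigenvalue satisfy $e\xi=f\xi\ne0$.

If all $\lambda_i$ are equal, then transposition in the Schmidt bases is a $*$-anti-isomorphism $y\mapsto y^\flat$ from $fB(\mathcal H_2)f$ to $eB(\mathcal H_1)e$, and $y\xi=y^\flat\xi$.

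**A.4.** A bounded sequence $c_j$ has *mean value* $c$ if its averages over $J$ consecutive terms tend to $c$ as $J\to\infty$, uniformly in the starting point. A convergent sequence has its limit as mean value. The sequence $\lambda^j$ has mean value zero if $|\lambda|\le1$ and $\lambda\neq1$.

Let $\mu$ be a unimodal probability distribution on $\mathbb Z$. Then $\sum_j|\mu(j+1)-\mu(j)|=2\max\mu$. So $\mu$ differs in $\ell^1$ from the average of its first $J$ translates by at most $2J\max\mu$. If all averages of $J$ consecutive terms of $(c_j)_{j\in\mathbb Z}$ are within $\eta$ of $c$, it follows that

$$\Big|\sum_j\mu(j)c_j-c\Big|\le\eta+2J\max\mu\cdot\sup_j|c_j| .$$

Hence $\sum_j\mu(j)c_j$ tends to the mean value, uniformly over unimodal $\mu$, as $\max\mu\to0$.
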